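# Attractors for quasilinear and supercritical damped hyperbolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for all small $\varepsilon>0$, the Dirichlet problem for
$$\varepsilon u_{tt}+\alpha(x)u_t-\operatorname{div}W'(x,\nabla u)=f(x,u)$$
has a compact, finite dimensional global attractor, in any space dimension and with no restriction on the growth of $f$. In the semilinear case the domain is an arbitrary open set and the coefficients are measurable. In the quasilinear case the domain is smooth, and if it is convex then $W$ may be any smooth uniformly convex function. The attractor consists of regular solutions, yet it attracts all dissipative measure-valued solutions in the energy norm. An example shows that for larger $\varepsilon$ singularities can form on the attractor.

## 1. Introduction

We are concerned with the long time behaviour of the weakly damped hyperbolic equation
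$$\varepsilon u_{tt}+\alpha(x)u_t-\operatorname{div}W'(x,\nabla u)=f(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
The open set $\Omega\subset\mathbb R^N$ may be unbounded, $W(x,\xi)$ is uniformly convex in $\xi$, and $W'$ is its gradient in $\xi$.

Attractor theory for (1.1) has been developed for quadratic $W$, that is, for semilinear equations; see [2, 3, 10]. Prizzi and Rybakowski [20, 21] treated arbitrary open sets and measurable coefficients, with $f$ growing at most like $|u|^{N/(N-2)}$. For the Laplacian in three dimensions, Strichartz estimates allow subquintic growth on $\mathbb R^3$ [8] and quintic growth on smooth bounded domains [12].

Outside this range the usual construction fails at the outset, since no semiflow on the energy space is available. For energy-supercritical $f$, smooth solutions of the undamped equation may blow up even when the nonlinearity is defocusing [4, 22]. For nonquadratic $W$, shocks form from data of arbitrarily small energy, and the damping $\alpha u_t$ does not prevent this. The results on attractors of multidimensional quasilinear wave equations that we know of use a regularizing term such as $-\Delta u_t$; see [13].

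We assume that $\alpha$ lies between two positive constants, that $f$ is dissipative and smooth in $u$, and that $\partial_uf$ is bounded above and is uniformly negative for large $|x|$. No lower bound on $\partial_uf$ is imposed as $|u|\to\infty$. Thus
$$f=m(x)u-u^{2k+1}+f_0(x)\qquad\text{and}\qquad f=m(x)u-ue^{u^2}+f_0(x)$$
are allowed for every $N$, if $m$ is bounded, $\limsup_{|x|\to\infty}m(x)<0$ and $f_0\in L^2\cap L^\infty$. We consider two cases.

- **(S)** $W$ is quadratic with measurable coefficients, and $\Omega$ is arbitrary.
- **(Q)** $W=W(\xi)$ is smooth and uniformly convex, $\alpha\equiv1$, and $\Omega$ is $\mathbb R^N$ or uniformly smooth.

In case (Q), a nonconvex $\Omega$ requires a standard additional condition on $W''$. It holds, for example, for $|\xi|^2+|\xi|^4$ and for $e^{|\xi|^2}-1$.

Our main result, Theorem 4.3, provides an $\varepsilon_0>0$, independent of the initial data, such that (1.1) has a global attractor for $\varepsilon\le\varepsilon_0$. It attracts all dissipative solutions in the norm of $H^1_0\times L^2$, uniformly for bounded initial energy. These solutions exist for all data of finite energy and may contain shocks, oscillations and concentrations. None of these survive on the attractor: every solution defined for all $t\in\mathbb R$ with bounded energy is regular, and in case (Q) classical. The dimension of the attractor is bounded independently of $\varepsilon$.

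The proof rests on a tracking estimate, Theorem 4.1. Given a dissipative solution $u$, we construct a regular solution $v$ of a forced equation, in which the force is a smoothed and delayed multiple of $u-v$. This force is smooth in time however rough $u$ is, so for small $\varepsilon$ the function $v$ obeys parabolic estimates. A relative energy inequality, which needs regularity of $v$ only, then shows that $u-v$ decays exponentially.

The closest earlier result is due to Zelik [25]. For the semilinear equation with the Laplacian on a smooth bounded domain in $\mathbb R^3$, with supercritical $f$ and small $\varepsilon$, he proved that the trajectory attractor consists of strong solutions. The idea of comparing a weak solution with a regular solution of an auxiliary equation driven by it comes from that paper. Case (S) extends his regularity theorem to all dimensions and to the rough setting of [20]. Case (Q) appears to be the first theorem on global attractors for multidimensional quasilinear wave equations with weak damping and large data. Milani [19] obtained global classical solutions of a one-dimensional quasilinear equation, but with $\varepsilon$ small in dependence on the data.

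We borrow several tools. Relative energies go back to Dafermos [5]; see [23] for supercritical waves, [7] for measure-valued solutions, and [15] for large friction limits on bounded time intervals. Our feedback force is a form of the nudging used in data assimilation [1]. The dimension estimate is a variant of the method of short trajectories [18].

We do not treat large $\varepsilon$, and our assumptions on $f$ differ from those of [20], so the results of [20] are not special cases of ours. Proposition 5.1 shows that the smallness of $\varepsilon$ cannot be removed from Theorem 4.3.

Section 2 introduces dissipative solutions and proves the relative energy inequality. Section 3 constructs regular solutions of the forced equation. Section 4 contains the tracking estimate and the main theorem, and Section 5 the example.

### Notation

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\langle y,z\rangle=\int_\Omega y\cdot z\,dx$. Functions on $\Omega$ are extended by zero when necessary. We put $Z=H^1_0(\Omega)\times L^2(\Omega)$ and
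$$Ju=(u,\nabla u),\qquad J^*(s,\sigma)=s-\operatorname{div}\sigma .$$
Let $|u|_Y=\|u\|_{L^\infty}$ in case (S) and $|u|_Y=\|Ju\|_{L^\infty}$ in case (Q). Let $X$ be the space of all $u\in H^1_0(\Omega)$ with $|u|_X:=\|Ju\|+|u|_Y<\infty$. A constant is *structural* if it depends only on $\Omega,\alpha,W,f$.

## 2. Preliminaries and a relative energy inequality

**Hypothesis 2.1.** There are positive constants $\alpha_0,\alpha_1,\kappa,K,r_0$ and a nonnegative $a\in L^2(\Omega)\cap L^\infty(\Omega)$ such that:

1. $\alpha$ is measurable and $\alpha_0\le\alpha\le\alpha_1$;
2. $f$ is measurable in $x$ and $C^\infty$ in $u$, and each $\partial_u^jf$ is bounded on each set $\Omega\times[-m,m]$;
3. $f(x,u)u\le-\kappa u^2+a(x)|u|$;
4. $\partial_uf\le K-\kappa$ everywhere, and $\partial_uf\le-\kappa$ for $|x|\ge r_0$.

**Hypothesis 2.2** (case (S)). $\Omega$ is any open set and $W=\frac12A(x)\xi\cdot\xi$, where $A$ is symmetric, bounded and measurable, with $A\ge\kappa$.

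**Hypothesis 2.3** (case (Q)).

1. $\alpha\equiv1$, and $f$ is locally Lipschitz on $\Omega\times\mathbb R$.
2. $W\in C^\infty(\mathbb R^N)$, $W(0)=0$, $W'(0)=0$ and $W''\ge\kappa$.
3. $\Omega=\mathbb R^N$, or $\Omega$ is a domain uniformly of class $C^3$.
4. Either $\Omega$ is convex, or $|\xi|\,|W''(\xi)|\le C\,W''(\xi)\xi\cdot\xi$ for $|\xi|\ge1$.

**Standing Assumption.** Hypothesis 2.1 holds, together with one of Hypotheses 2.2 and 2.3.

Fix $b\in C_c^\infty(\mathbb R^N)$ with $0\le b\le K$ and $b=K$ for $|x|\le r_0$. Put $f_0=f(\cdot,0)$, so that $|f_0|\le a$, and define
$$g=bu+f_0-f,\qquad G(x,u)=\int_0^ug(x,s)\,ds,\qquad L(x,p)=G(x,u)+W(x,\xi),\quad p=(u,\xi).$$
We usually omit $x$. Then $L(0)=0$, $L'(0)=0$, $L''\ge\kappa$, and
$$g(x,u)u\ge(b+\kappa)u^2-2a|u|. \tag{2.1}$$
Equation (1.1) is the case $h=f_0$ of
$$\varepsilon u_{tt}+\alpha u_t+J^*L'(Ju)=bu+h, \tag{2.2}$$
where $h$ will always be locally bounded in time with values in $L^2$. Define
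$$\begin{aligned}
L(p|p_0)&=L(p)-L(p_0)-L'(p_0)\cdot(p-p_0),\\
q(p,p_0)&=(L'(p)-L'(p_0))\cdot(p-p_0),\\
n(p,p_0)&=L'(p)-L'(p_0)-L''(p_0)(p-p_0).
\end{aligned}$$
Since $q(p,p_0)=L(p|p_0)+L(p_0|p)$, we have $q(p,p_0)\ge L(p|p_0)\ge\frac\kappa2|p-p_0|^2$. In case (S), only the first component of $n$ can be nonzero.

The next lemma is the reason why no growth condition is needed.

**Lemma 2.4.**

1. *For every $M$ there is $C_M$ such that $|n(p,p_0)|\le C_M\,q(p,p_0)$ for all $p$ and all $p_0=(u_0,\xi_0)$ with $|u_0|\le M$ and, in case (Q), $|\xi_0|\le M$.*
2. *For $\Lambda\in\{G,W\}$ and every $m\ge1$, we have $|\Lambda'(z)|\le m^{-1}\Lambda'(z)\cdot z+C(m)|z|$.*

*Proof.* Both claims are trivial for quadratic $W$. So let $\Lambda=G$, or let $\Lambda=W$ in case (Q). Fix $|z_0|\le M$, and put $w=z-z_0$ and $s=\Lambda'(z)-\Lambda'(z_0)$. Monotonicity of $\Lambda'$ at the points $z$ and $z_0+e$ gives
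$$s\cdot e\le s\cdot w+|\Lambda'(z_0+e)-\Lambda'(z_0)|\,|w-e|.$$
Maximizing over $|e|=m$, we get
$$m|s|\le s\cdot w+C(M,m)|w|\qquad\text{for }|w|\ge1 .$$
As $s\cdot w\ge\kappa|w|^2$, this proves (1) for $|w|\ge1$. With $z_0=0$ it proves (2) for $|z|\ge1$. The remaining cases follow from Taylor's formula. ∎

Given a function $u$ and a measurable family $\nu_{t,x}$ of probability measures on $\mathbb R^N$, we write $\overline{\Lambda(p)}=\int\Lambda(x,u(t,x),\xi)\,d\nu_{t,x}(\xi)$.

**Definition 2.5.** Let $I$ be an open interval. A *dissipative solution* of (2.2) on $I$ is a function $u$, together with a family $\nu$ of mean $\nabla u$ and defects $d_1(t)\ge0$, $d_2(t)\ge0$, $d_3(t)$, having the following properties.

On bounded subintervals of $I$, the quantities $|(u,u_t)|_Z$, $\int\overline L\,dx$ and $d_i$ are essentially bounded, and $\int\overline{L'(p)\cdot p}\,dx$ is integrable. The defects satisfy
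$$-\frac{\varepsilon^2d_1}{2\alpha_0}\le d_3\le\frac{\varepsilon^2d_1}{2\alpha_0}+\frac{2\alpha_1d_2}{\kappa}. \tag{2.3}$$
With
$$E=\frac\varepsilon2(\|u_t\|^2+d_1)+\int\overline L\,dx+d_2,\qquad \mathcal I=\varepsilon\langle u_t,u\rangle+\frac12\langle\alpha u,u\rangle+d_3,$$
the following relations hold in $\mathcal D'(I)$, the first for every $\varphi\in C^1(I;X)$:
$$\varepsilon\langle u_t,\varphi\rangle'+\langle\alpha u_t,\varphi\rangle+\langle\overline{L'},J\varphi\rangle=\varepsilon\langle u_t,\varphi_t\rangle+\langle bu+h,\varphi\rangle, \tag{2.4}$$
$$E'+\langle\alpha u_t,u_t\rangle+\alpha_0d_1\le\langle bu+h,u_t\rangle, \tag{2.5}$$
$$\mathcal I'+\int\overline{L'(p)\cdot p}\,dx+d_2\le\varepsilon(\|u_t\|^2+d_1)+\langle bu+h,u\rangle. \tag{2.6}$$
A *regular solution* is a function in $C^2(I;X)$ satisfying (2.2) in $H^{-1}$.

Lemma 2.4(2) shows that (2.4) makes sense. By (2.4), the pair $(u,u_t)$ is weakly continuous in $Z$. The functions $E$ and $\mathcal I$ have essential one-sided limits; inequalities involving them are meant for almost every $t$. A solution on $(0,\infty)$ has the *initial value* $(u_0,u_1)$ if
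$$(u,u_t)(0)=(u_0,u_1),\qquad E(0+)\le\frac\varepsilon2\|u_1\|^2+\int L(Ju_0)\,dx<\infty .$$

**Remark 2.6.** Regular solutions are dissipative, with $\nu=\delta_{\nabla u}$ and $d_i=0$. So are ordinary weak solutions satisfying the energy inequality (2.5), in each of the following situations:

- case (S);
- case (Q) with $\nabla u$ bounded;
- case (Q) with $W(\xi)\simeq|\xi|^2+|\xi|^s$ for some $s\ge2$.

Indeed, in these situations one may test the equation with $\max(-m,\min(u,m))$, after mollification. Letting $m\to\infty$ gives (2.6) by monotone convergence. Conversely, in case (S) every dissipative solution is a weak solution, since $W'$ is linear.

**Proposition 2.7.** *For every $\varepsilon>0$, each $(u_0,u_1)\in Z$ with $\int L(Ju_0)\,dx<\infty$ is the initial value of a dissipative solution of (1.1) on $(0,\infty)$.*

*Proof.* For $\Lambda=G$, and in case (Q) also for $\Lambda=W$, replace the convex function $\Lambda-\frac\kappa2|\cdot|^2$ by its Moreau envelope with parameter $1/j$. This gives convex functions $L_j$ with $\frac\kappa2|p|^2\le L_j\le L$ and with $L_j'$ globally Lipschitz. They converge to $L$ in $C^1$ on bounded sets of $p$, and they satisfy Lemma 2.4(2) uniformly in $j$. Consider
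$$\varepsilon u_{tt}+\alpha u_t+j^{-1}J^*Ju_t+J^*L_j'(Ju)=bu+f_0$$
with the given data. This is a linear parabolic equation for $u_t$ with a Lipschitz Volterra term. The contraction principle gives a global solution $u^j$ with $u^j_t\in C(L^2)\cap L^2_{\rm loc}(H^1_0)$.

Testing with $u^j_t$ bounds the energy and $j^{-1}\int\|Ju^j_t\|^2dt$ on bounded time intervals. Testing with $u^j$ then bounds $\iint L_j'(Ju^j)\cdot Ju^j$. Along a subsequence, $(u^j,u^j_t)\to(u,u_t)$ weak-$*$, $u^j\to u$ in $L^2$ on bounded sets, and $\nabla u^j$ generates a Young measure $\nu$. Put $z=u^j-u$. Passing to a further subsequence, let $d_0,d_1,d_2,d_3$ be the weak-$*$ limits in $L^\infty_{\rm loc}(dt)$ of
$$\|z\|^2,\qquad\|z_t\|^2,\qquad\int L_j(Ju^j)\,dx-\int\overline L\,dx,\qquad\varepsilon\langle z_t,z\rangle+\tfrac12\langle\alpha z,z\rangle .$$

Lower semicontinuity for the nonnegative integrands $L_j-\frac\kappa2u^2$ gives $d_2\ge\frac\kappa2d_0$. Young's inequality then gives (2.3).

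By Lemma 2.4(2), the functions $L_j'(Ju^j)\cdot J\varphi$ are equi-integrable and tight. This gives (2.4) and the initial condition for $u_t$.

Since $b$ has compact support, the terms containing $b$ converge. Hence the energy identity yields (2.5) and the bound for $E(0+)$. Finally, the identity obtained by testing with $u^j$ yields (2.6). Here we use lower semicontinuity for the nonnegative integrands $L_j'(p)\cdot p-L_j(p)$, and the fact that $j^{-1}\langle Ju^j_t,Ju^j\rangle\to0$ in $L^1_{\rm loc}(dt)$. ∎

Now let $u$ be a dissipative solution of (2.2) with force $h_1$, and let $v$ be a regular solution with force $h_2$. Put $w=u-v$ and, for $0<\lambda\le1$,
$$\mathcal T=\|w_t\|^2+d_1,\qquad \mathcal R=\frac\varepsilon2\mathcal T+\int\overline{L(p|Jv)}\,dx+d_2,\qquad \mathcal Q=\int\overline{q(p,Jv)}\,dx+d_2,$$
$$\Phi=\varepsilon\langle w_t,w\rangle+\frac12\langle\alpha w,w\rangle+d_3+\lambda\mathcal R,\qquad \mathcal D=\mathcal Q+\lambda\mathcal T.$$
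By Jensen's inequality, both $\mathcal R$ and $\mathcal Q$ are at least $\frac\kappa2\|Jw\|^2$.

**Theorem 2.8.** *Suppose that*
$$|v|_Y\le M,\qquad\lambda C_M|v_t|_Y\le\tfrac12,\qquad\varepsilon\le\tfrac14\lambda\alpha_0 . \tag{2.7}$$
*Then, with structural constants $C$ and $\mu\in(0,1]$ that are independent of $M$, $\lambda$ and $\varepsilon$,*
$$\frac{\alpha_0}4\|w\|^2+\frac\lambda2\mathcal R\le\Phi\le C\min(\mathcal R,\mathcal D), \tag{2.8}$$
$$\Phi'+\mu\Phi+\mu\mathcal D\le C\|bw+h_1-h_2\|^2 . \tag{2.9}$$
*If $u$ is regular, $\varepsilon=0$ is allowed.*

*Proof.* Inequality (2.8) follows from (2.3) and
$$\varepsilon|\langle w_t,w\rangle|\le\tfrac{\alpha_0}4\|w\|^2+\tfrac{\varepsilon^2}{\alpha_0}\|w_t\|^2.$$

Put $F=bw+h_1-h_2$. We have
$$\mathcal R=E-\varepsilon\langle u_t,v_t\rangle+\frac\varepsilon2\|v_t\|^2-\int L(Jv)\,dx-\langle L'(Jv),Jw\rangle .$$
Mollifying $w$ in time and using the equation for $v$, we find
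$$\langle L'(Jv),Jw\rangle'=\langle L''(Jv)Jv_t,Jw\rangle+\langle bv+h_2-\varepsilon v_{tt}-\alpha v_t,w_t\rangle .$$
Together with (2.5), and (2.4) for $\varphi=v_t$, this gives
$$\mathcal R'+\alpha_0\mathcal T\le\langle\overline{n(p,Jv)},Jv_t\rangle+\langle F,w_t\rangle\le C_M|v_t|_Y\,\mathcal Q+\langle F,w_t\rangle .$$

Next, subtract from (2.6) both (2.4) with $\varphi=v$ and the equation for $v$ tested with $w$. The result is
$$(\Phi-\lambda\mathcal R)'+\mathcal Q\le\varepsilon\mathcal T+\langle F,w\rangle .$$
By (2.7), the last two inequalities imply
$$\Phi'+\tfrac12\mathcal Q+\tfrac12\alpha_0\lambda\mathcal T\le\langle F,w+\lambda w_t\rangle\le C\|F\|\mathcal D^{1/2}.$$
Young's inequality and (2.8) give (2.9). ∎

**Lemma 2.9.** *There are positive structural constants $\varepsilon_1,c_0,C_0$ such that, for $\varepsilon\le\varepsilon_1$, every dissipative solution of (1.1) satisfies*
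$$E(t)\le C_0\big(1+E(s+)e^{-c_0(t-s)}\big),\qquad t>s.$$

*Proof.* Use the above notation with $v=0$, so that $\mathcal R=E$. Put $\theta_0=\kappa/(K+\kappa)$. By (2.1), $bu^2\le(1-\theta_0)(gu+2a|u|)$. Hence (2.5) and (2.6) give
$$\Phi'+\theta_0\mathcal Q+(\lambda\alpha_0-\varepsilon)\mathcal T\le3\|a\|\|u\|+\lambda(K\|u\|+\|a\|)\|u_t\|.$$
Fix a small structural $\lambda$ and let $\varepsilon_1=\lambda\alpha_0/4$. Then $\Phi'+c\mathcal D\le C$, and (2.8) completes the proof. ∎

## 3. Regular solutions of the forced equation

In this section all functions vanish for $t\le0$.

A *truncation at level $M$* of $\Lambda=G$, or of $\Lambda=W$ in case (Q), is a function $\tilde\Lambda$ that agrees with $\Lambda$ for $|z|\le M$, satisfies $\tilde\Lambda''\ge\kappa$, and has bounded derivatives of each order $\ge2$. We use
$$\tilde\Lambda=\chi\Lambda+C\vartheta(|z|^2).$$
Here $\chi\in C_c^\infty$ equals $1$ for $|z|\le M+1$, and $C$ is large. The function $\vartheta$ is smooth and convex, vanishes on $(-\infty,M^2]$, and has slope $1$ on $[(M+1)^2,\infty)$. In case (S) we put $\tilde W=W$. Let $\tilde L=\tilde G+\tilde W$.

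In case (Q) we need two classical estimates; see [14, Chapters III–V], [16] and [17, Chapters IV and XII]. They follow from the local interior and boundary estimates, because $\Omega$ is uniformly smooth. We denote by $|\cdot|_\gamma$ the norm of $C^{\gamma/2,\gamma}((-\infty,T]\times\overline\Omega)$. Solutions are weak solutions in $C(L^2)\cap L^2(H^1_0)$.

**Proposition 3.1.** *Assume case (Q), and let $m>0$ be a constant.*

1. *If $mv_t-\operatorname{div}\tilde W'(\nabla v)=F$ with $v$ and $F$ bounded, then $|\nabla v|_\gamma\le C$. The constants $\gamma\in(0,1)$ and $C$ depend only on $\Omega$, $m$, $\tilde W$ and the bounds for $v$ and $F$.*
2. *If $my_t-\operatorname{div}(B\nabla y+\Gamma)+b_1y=F$ with $B\ge\kappa$ symmetric, then*
$$\sup|y|+|\nabla y|_\gamma\le C\big(\sup_t\|y\|+|\Gamma|_\gamma+\sup|F|\big),$$
*where $C$ depends only on $\Omega,m,\kappa,\gamma,|B|_\gamma$ and $\sup|b_1|$.*

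The following bound does not depend on the truncation. Its proof combines the barriers of [9, §14.1] with the doubling of variables of [11].

**Lemma 3.2.** *For each $H$ there is $M$ with the following property. Let $\tilde L$ be truncated at level $M$, and let $v\in C^1((-\infty,T];X)$ solve*
$$\alpha v_t+J^*\tilde L'(Jv)=bv+F,\qquad|F|\le H.$$
*In case (Q) assume also that $v(t)\in C^2(\Omega)$ for all $t$. Then $|v|_Y\le M$.*

*Proof.* Put $M_1=(H+2\|a\|_{L^\infty})/\kappa$; we shall have $M\ge M_1$. By (2.1), $M_1$ is a supersolution and $-M_1$ is a subsolution. Testing with $(\pm v-M_1)_+$ and using Gronwall's lemma, we get $|v|\le M_1$. This settles case (S).

In case (Q) we now have
$$|v_t-\tilde W''(\nabla v):\nabla^2v|\le F_0,$$
where $F_0$ is independent of the truncation. For a large constant $\beta$, put $M_2=e^{\beta(2M_1+1)}$ and $M=M_1+M_2$. Define $\psi$ by $\psi(0)=0$ and $\psi'=M_2e^{-\beta\psi}$, and define $s_0$ by $\psi(s_0)=2M_1+1$. On $[0,s_0]$,
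$$1\le\psi'\le M_2,\qquad\psi''=-\beta\psi'^2 .$$

Let $y\in\partial\Omega$. If $\Omega$ is convex, let $d(x)$ be the distance to the supporting hyperplane at $y$. Otherwise let $d(x)$ be the distance to an exterior tangent ball at $y$, of radius independent of $y$. Put $\xi=\nabla\psi(d)$ and $B=W''(\pm\xi)$. In $\Omega\cap\{d<s_0\}$, Hypothesis 2.3(4) gives
$$B:\nabla^2\psi(d)=-\beta B\xi\cdot\xi+|\xi|\,B:\nabla^2d\le-(\beta-C)\kappa\le-F_0$$
for $\beta$ large. So $\pm\psi(d)$ are barriers. Test with $(\pm v-\psi(d)-\delta)_+$, which vanishes outside a set of finite measure, and let $\delta\to0$. We obtain
$$|v(t,x)|\le\psi(|x-y|)\qquad\text{for }y\in\partial\Omega,\ |x-y|\le s_0. \tag{3.1}$$

We claim that $v(t,x)-v(t,y)\le\psi(|x-y|)$ for all $x,y\in\overline\Omega$ with $|x-y|\le s_0$. If not, then for small $\delta>0$ the function
$$v(t,x)-v(t,y)-\psi(|x-y|)-\delta(1+|x|^2)^{1/2}$$
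has a maximum on this set that is bounded below by a positive constant. At a maximum point we have $t>0$ and $|x-y|<s_0$, and $x,y\in\Omega$ by (3.1). Since $v$ is Lipschitz, $|x-y|$ stays away from $0$ as $\delta\to0$.

At this point $v_t(t,x)\ge v_t(t,y)$ and $|\nabla v(t,x)-\nabla v(t,y)|\le\delta$. Write $\tilde W''(\nabla v(t,x))=\kappa+\sigma_x^2$ with $\sigma_x$ symmetric and nonnegative, and similarly at $y$. Then $\sigma_x-\sigma_y\to0$ as $\delta\to0$.

Let $e=(x-y)/|x-y|$, and let $e_1,\dots,e_N$ be an orthonormal basis. Sum the second derivative inequalities in the directions
$$(\sigma_xe_i,\sigma_ye_i)\qquad\text{and}\qquad\sqrt\kappa\,\big(e_i,\ e_i-2(e\cdot e_i)e\big).$$
This gives
$$\big(\tilde W''(\nabla v):\nabla^2v\big)(t,x)-\big(\tilde W''(\nabla v):\nabla^2v\big)(t,y)\le4\kappa\psi''(|x-y|)+o(1).$$
Therefore $0\le2F_0-4\kappa\beta+o(1)$, which is false for $\beta$ large. The claim follows, and it implies $|\nabla v|\le M_2$. ∎

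For $0<\tau<1$ we write, from now on,
$$\partial=\tau\partial_t,\qquad\lambda=\tau^{7/4}.$$

**Theorem 3.3.** *For each sequence of constants $(H_k)_{k\ge0}$ there are $M$ and $\tau_0>0$ with the following property. Let $\tau\le\tau_0$ and $0<\varepsilon\le\tau^3$. Let $h\in C^\infty(\mathbb R;L^2\cap L^\infty)$ vanish for $t\le0$ and satisfy*
$$\|\partial^kh(t)\|+\|\partial^kh(t)\|_{L^\infty}\le H_k\qquad\text{for all }t\text{ and }k.$$
*In case (Q) let $h(t)$ be locally Lipschitz in $x$. Then (2.2) has a regular solution $v$ on $\mathbb R$, vanishing for $t\le0$, such that*
$$|v|_Y\le M,\qquad|v_t|_Y\le\tau^{-3/2},\qquad|v|_{C^{2,1}(\mathbb R;X)}\le C_\tau . \tag{3.2}$$
*The constant $C_\tau$ is independent of $\varepsilon$ and $h$. Among such solutions, the restriction of $v$ to $(-\infty,T]$ is determined by that of $h$.*

*Proof.* Take $M$ from Lemma 3.2 with $H=H_0+1$, and truncate at level $M$. Constants $C$ may depend on the $H_k$ and on the order of differentiation. They do not depend on $\tau,\varepsilon,h$ or on the parameters $\eta,T$ below. We decrease $\tau_0$ finitely many times.

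*Step 1. Approximation.* For $0<\eta<1$ put $D_\eta z(t)=(z(t)-z(t-\eta))/\eta$, and consider
$$\varepsilon D_\eta v_t+\alpha v_t+J^*\tilde L'(Jv)=bv+h. \tag{3.3}$$
Suppose that $v\in C^\infty((-\infty,T-\eta];X)$ is known. Up to time $T$, equation (3.3) is then the parabolic problem
$$(\alpha+\varepsilon/\eta)v_t+J^*\tilde L'(Jv)-bv=F,$$
with a given $F\in C^\infty((-\infty,T];L^2\cap L^\infty)$ that vanishes for $t\le0$.

The theory of monotone operators gives a unique weak solution. It is bounded by comparison, and in case (Q) its gradient is Hölder continuous by Proposition 3.1(1). Its difference quotients in $t$ solve linear equations with bounded coefficients, whose leading coefficients are Hölder continuous in case (Q). We apply the energy estimate to them, together with the maximum principle in case (S) and Proposition 3.1(2) in case (Q). This shows that $v_t$ has the same regularity as $v$. The same argument applies successively to all time derivatives.

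Proceeding in steps of length $\eta$, we obtain a solution $v\in C^\infty(\mathbb R;X)$ of (3.3). In case (Q), interior elliptic Schauder theory gives $v(t)\in C^2(\Omega)$.

*Step 2. The continuity argument.* Suppose that
$$|\partial^jv(t)|_Y\le\tau^{-1/2}\qquad\text{for }j=1,2,3\text{ and }t\le T. \tag{3.4}$$
This is true for $T=0$. We shall improve the right side to $C\tau^{-1/4}$. For small $\tau_0$, continuity then gives (3.4) for every $T$.

By (3.4), $|\varepsilon D_\eta v_t|\le\tau^{1/2}\le1$. Hence Lemma 3.2 gives $|v|_Y\le M$ for $t\le T$, and we may write $L$ for $\tilde L$. Define
$$|z|_*=\|\operatorname{div}(A\nabla z)\|_{L^\infty}\ \text{ in case (S)},\qquad|z|_*=\|z\|_{C^{1,\gamma}(\overline\Omega)}\ \text{ in case (Q)}.$$
In case (Q), Proposition 3.1(1) with $m=1$ supplies $\gamma$ and gives $|\nabla v|_\gamma\le C$. In case (S) we use the equation and (3.4). In both cases,
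$$|v(t)|_*\le C\tau^{-3/2},\qquad t\le T. \tag{3.5}$$

*Step 3. Energy estimates.* Put $[z]^2=\sup_{t\le T}\int_{t-1}^t\|z\|^2ds$ and
$$e_k=\sup_{t\le T}\|\partial^kv\|^2+[J\partial^kv]^2+\lambda[\partial^kv_t]^2<\infty .$$
We show that $e_k\le C$ for all $k$ up to any prescribed order, if $\tau_0$ is small.

Let $y=\partial^kv$ and $m(t)=\eta^{-1}\int_{t-\eta}^t\|y_t\|^2ds$. Then
$$\langle D_\eta y_t,y_t\rangle\ge\tfrac12m',\qquad\langle D_\eta y_t,y\rangle=\langle D_\eta y,y\rangle'-\langle D_\eta y,y_t\rangle,$$
$$\|D_\eta y\|^2\le m,\qquad\int_{t-1}^tm\,ds\le2[y_t]^2 .$$
Since $\varepsilon/\lambda\le\tau^{5/4}$, the function
$$\Theta_0=\varepsilon\langle D_\eta y,y\rangle+\tfrac12\langle\alpha y,y\rangle+\tfrac12\lambda\varepsilon m$$
satisfies $\frac{\alpha_0}4\|y\|^2\le\Theta_0\le C(\|y\|^2+\varepsilon m)$.

For $k=0$, test (3.3) with $v+\lambda v_t$ and use (2.1). The function $\Theta=\Theta_0+\lambda\int L(Jv)\,dx$ satisfies
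$$\Theta'+c\,\Theta+c(\|Jv\|^2+\lambda\|v_t\|^2)\le C+C\varepsilon m$$
for some $c>0$. Integration gives $e_0\le C+C(\varepsilon/\lambda)e_0$, so $e_0\le C$.

For $k\ge1$, put $B=L''(Jv)$. Differentiating (3.3), we get
$$\varepsilon D_\eta y_t+\alpha y_t+J^*(BJy+\Gamma)=by+\partial^kh,\qquad\Gamma=\sum_{j=1}^{k-1}\binom{k-1}{j}(\partial^jB)\,J\partial^{k-j}v .$$
We claim that
$$[\Gamma]\le C\big(\tau^{\gamma/2}[Jy]+[y]+[Jv]\big),\qquad[\partial\Gamma]\le C\tau^{-1/2}\big([Jy]+[Jv]\big), \tag{3.6}$$
where in case (S) we may take $\gamma=1$.

To see this, fix $x$ and a time interval of length $\tau$. Rescale the interval to unit length, so that $\partial$ becomes the ordinary derivative. On a unit interval we have the Moser inequalities [24, Chapter 13, §3]
$$\|z_1^{(i)}z_2^{(j)}\|_{L^2}\le C\big(\|z_1\|_{L^\infty}\|z_2\|_{H^{i+j}}+\|z_2\|_{L^\infty}\|z_1\|_{H^{i+j}}\big),$$
$$\|\Lambda''(z)-\Lambda''(\bar z)\|_{H^k}\le C\|z\|_{H^k}\qquad\text{for }|z|\le M,$$
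where $\bar z$ is the mean of $z$. Take $(\Lambda,z)=(G,v)$ or, in case (Q), $(\Lambda,z)=(W,\nabla v)$. In case (S) the function $W$ does not contribute to $\Gamma$.

The choice $z_1=\Lambda''(z)-\Lambda''(\bar z)$, $z_2=z-\bar z$ bounds the corresponding component of $\Gamma$ by $C(\operatorname{osc}z)\|z\|_{H^k}$. The choice $z_1=\partial(\Lambda''(z))$, $z_2=\partial z$ bounds that of $\partial\Gamma$ by $C\|\partial z\|_{L^\infty}\|z\|_{H^k}$. Moreover,
$$\operatorname{osc}v\le2M,\qquad\|\partial z\|_{L^\infty}\le\tau^{-1/2},\qquad\|z\|_{H^k}\le C(\|\partial^kz\|_{L^2}+\|z\|_{L^2}),$$
and in case (Q), $\operatorname{osc}\nabla v\le C\tau^{\gamma/2}$. Squaring, integrating in $x$ and summing over the time intervals proves (3.6).

Now test the equation for $y$ with $y+\lambda y_t$. For
$$\Theta=\Theta_0+\tfrac\lambda2\langle BJy,Jy\rangle+\lambda\langle\Gamma,Jy\rangle$$
we obtain
$$\begin{aligned}\Theta'+\kappa\|Jy\|^2+\lambda\alpha_0\|y_t\|^2\le{}&\varepsilon\langle D_\eta y,y_t\rangle+\tfrac\lambda2\langle B_tJy,Jy\rangle\\&+\langle\lambda\Gamma_t-\Gamma,Jy\rangle+\langle by+\partial^kh,y+\lambda y_t\rangle .\end{aligned}$$
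Multiply this inequality, taken at time $s$, by $s-t+2$, and integrate over $[t-2,t]$. Use $\lambda|B_t|\le C\tau^{1/4}$ and
$$\Theta(t)\ge\tfrac{\alpha_0}4\|y(t)\|^2-C\lambda\|\Gamma(t)\|^2,\qquad\lambda\|\Gamma(t)\|^2\le2[\Gamma]^2+\lambda^2[\Gamma_t]^2 .$$
Taking the supremum over $t\le T$, we find
$$e_k\le C\big(1+[y]^2+[\Gamma]^2+\lambda^2[\Gamma_t]^2\big)+C\tau^{1/4}e_k .$$
Here $[y]^2=\tau^2[\partial^{k-1}v_t]^2\le e_{k-1}$ and $\lambda\Gamma_t=\tau^{3/4}\partial\Gamma$. By (3.6),
$$e_k\le C(1+e_0+e_{k-1})+C(\tau^\gamma+\tau^{1/4})e_k .$$
Thus $e_k\le C$ by induction.

*Step 4. Improvement of (3.4).* For some $\theta\in(0,1)$,
$$|z|_Y\le C\|z\|^\theta|z|_*^{1-\theta}. \tag{3.7}$$
In case (Q) this is a standard interpolation inequality. In case (S) it holds for $z$ in the domain of the Dirichlet operator $\operatorname{div}(A\nabla\cdot)$. Indeed, on any open set, the semigroup of this operator is a contraction in $L^\infty$, and at time $s$ it maps $L^2$ to $L^\infty$ with norm at most $Cs^{-N/4}$ [6, Chapters 1 and 2]. Hence $\|z\|_{L^\infty}\le Cs^{-N/4}\|z\|+s|z|_*$ for all $s>0$, which gives (3.7).

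Fix an integer $k\ge21/\theta$; this is the order required in Step 3. For $j\in\{1,2,3\}$ choose numbers $c_0,\dots,c_{k-1}$ such that $\sum_ic_iP(-i)=P^{(j)}(0)$ for all polynomials $P$ of degree less than $k$. For $t\le T$ and $0<\rho\le1$ put
$$z_\rho=\rho^{-j}\sum_ic_i\,v(t-i\rho\tau).$$
Taylor's formula, Step 3 and (3.5) give
$$\|z_\rho-\partial^jv(t)\|\le C\rho^{k-j},\qquad|z_\rho|_Y\le C\rho^{-j},\qquad|z_\rho|_*\le C\rho^{-j}\tau^{-3/2}.$$
By (3.7), $|z_\rho-z_{\rho/2}|_Y\le C\tau^{-3/2}\rho^{18}$. Summing over $\rho,\rho/2,\rho/4,\dots$, we get
$$|\partial^jv(t)|_Y\le C\rho^{-3}+C\tau^{-3/2}\rho^{18}.$$
For $\rho=\tau^{1/12}$ this is at most $C\tau^{-1/4}$, as required.

*Step 5. The limit $\eta\to0$.* The solutions $v^\eta$ of (3.3) satisfy (3.2) uniformly in $\eta$. The $H^1$ part of the last bound in (3.2) follows from the bounds on $[J\partial^jv]$, $j\le4$. Each $v^\eta$ is a regular solution of (2.2) with force
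$$h+\varepsilon(v^\eta_{tt}-D_\eta v^\eta_t)=h+O(\eta)\quad\text{in }L^\infty(\mathbb R;L^2).$$
For small $\tau_0$, (3.2) implies (2.7). Theorem 2.8 and Gronwall's lemma therefore show that $v^\eta$ converges in $H^1_0$, locally uniformly in $t$. By interpolation, so do its first two time derivatives. The limit satisfies (3.2) and (2.2). The same use of Gronwall's lemma proves the last assertion of the theorem. ∎

## 4. Tracking estimates and the existence of attractors

The following theorem fixes $M$, $\tau$ and $C_\tau$ for the rest of the section. We write $\mathcal B$ for the set of all $v\in C^2(\mathbb R;X)$ satisfying (3.2). This set is invariant under time translations and closed under locally uniform convergence in $H^1_0$.

**Theorem 4.1.** *There are structural constants $M,\tau,C_\tau,C$ and $\varepsilon_0\in(0,\varepsilon_1]$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and let $u$ be a dissipative solution of (1.1) on $(0,\infty)$ with $E\le2C_0$. Then there is $v\in\mathcal B$, solving (2.2) with some force $h$, such that*
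$$\mathcal R(t)+\|h(t)-f_0\|^2\le Ce^{-\mu t},\qquad t>0. \tag{4.1}$$
*In particular, for every $t>0$,*
$$\varepsilon\|u_t-v_t\|^2+\|J(u-v)\|^2\le Ce^{-\mu t}.$$
*Moreover, all elements of $\mathcal B$ satisfy (2.7).*

*Proof.* We choose three parameters in the following order: a small $r$, a large $\ell$, and a small $\tau$.

Let $\omega_r\ge0$ be a smooth mollifier in $x$, supported in $\{|x|\le r\}$. Let $\phi\in C_c^\infty((1,2))$ be nonnegative with integral $1$, and let $\zeta(t)=\int_{-\infty}^{t/\tau}\phi$. For $w:(0,\infty)\to L^2$, extended by zero to $t\le0$, put
$$Pw(t)=\int\phi(s)\,\omega_r*w(t-\tau s)\,ds .$$
Let $w^\flat(t)$ be the radial projection of $w(t)$ onto the ball of radius $\ell$ in $L^2$. We seek a solution $v$ of (2.2) with
$$h=\zeta f_0+b\,P(w^\flat),\qquad w=u-v. \tag{4.2}$$

Whatever $v$ is, this force satisfies the assumptions of Theorem 3.3, with constants $H_k$ that depend on $r$ and $\ell$ but not on $\tau$. Take $M$ and $\tau_0$ from that theorem. Let $\tau\le\tau_0$ and $\varepsilon_0=\min(\tau^3,\varepsilon_1)$, with $\tau$ so small that (3.2) implies (2.7).

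The force (4.2) up to time $t+\tau$ depends only on $v$ up to time $t$. Start with $v^0=0$, and let $v^{j+1}$ be the solution given by Theorem 3.3 for the force formed from $v^j$. By the last assertion of that theorem, $v^{j+1}=v^j$ for $t\le j\tau$. The limit $v\in\mathcal B$ solves (2.2), (4.2) and vanishes for $t\le\tau$.

We now apply Theorem 2.8, with $F=bw+f_0-h$. The constants in the next two paragraphs are independent of $r,\ell,M$ and $\tau$.

For $0<t\le2\tau$, the term $P(w^\flat)$ involves only times at which $w=u$. Hence $\|F\|\le K\|w\|+C$. Also $\Phi(0+)\le CE(0+)\le C$. Gronwall's lemma gives
$$\Phi\le C\ \text{ on }(0,2\tau],\qquad\int_0^{2\tau}\mathcal D\,ds\le C .$$

Let $t\ge2\tau$, and suppose that $\|w\|\le\ell$ on $(0,t]$. Then $F=b(w-Pw)$ and
$$\|w(t)-Pw(t)\|\le r\|\nabla w(t)\|+\int_{t-2\tau}^t\|w_t\|\,ds .$$
Consequently
$$\|F(t)\|^2\le Cr^2\mathcal D(t)+C\frac\tau\lambda\int_{t-2\tau}^t\mathcal D\,ds .$$
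Multiply (2.9) by $e^{\mu t}$ and integrate. Since $\tau^2/\lambda=\tau^{1/4}$, we obtain
$$e^{\mu t}\Phi(t)+\mu\int_0^te^{\mu s}\mathcal D\,ds\le C_1+C_1(r^2+\tau^{1/4})\int_0^te^{\mu s}\mathcal D\,ds .$$
Enlarging $C_1$, we may assume that this also holds for $t\le2\tau$.

Now choose $r$ with $C_1r^2\le\mu/2$, and $\ell$ with $\alpha_0\ell^2>4C_1$. These choices determine $M$ and $\tau_0$. Finally choose $\tau$ as above, with in addition $C_1\tau^{1/4}\le\mu/2$.

Then $\Phi(t)\le C_1e^{-\mu t}$ as long as $\|w\|\le\ell$. By (2.8) and the continuity of $w$ in $L^2$, the value $\|w\|=\ell$ is never reached. Estimate (4.1) follows from (2.8) and (4.2). Weak continuity extends the resulting bound for $(w,w_t)$ to every $t$. ∎

For $0\le\varepsilon\le\varepsilon_0$, let $\mathcal K_\varepsilon$ be the set of all $v\in\mathcal B$ that solve (1.1) on $\mathbb R$, and put
$$\mathcal A_\varepsilon=\{(v(0),v_t(0)):v\in\mathcal K_\varepsilon\}.$$

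**Lemma 4.2.** *Let $v^j\in\mathcal B$ solve (2.2) with parameter $\varepsilon_j\in[0,\varepsilon_0]$ and force $h_j$. Suppose that $\varepsilon_j\to\varepsilon$ and that $h_j\to f_0$ in $L^2_{\rm loc}(\mathbb R;L^2)$. Then a subsequence converges in $C^1_{\rm loc}(\mathbb R;H^1_0)$ to an element of $\mathcal K_\varepsilon$.*

*Proof.* Adding $(\varepsilon-\varepsilon_j)v^j_{tt}$ to $h_j$, we may assume that $\varepsilon_j=\varepsilon$. Since $b$ has compact support, the theorems of Rellich and Ascoli give a subsequence along which $bv^j$ converges in $C_{\rm loc}(\mathbb R;L^2)$. For the pair $v^i,v^j$ and for $s<t$, Theorem 2.8 gives
$$\Phi(t)\le Ce^{-\mu(t-s)}+C\int_s^t\|b(v^i-v^j)+h_i-h_j\|^2 .$$
Let $i,j\to\infty$ and then $s\to-\infty$. It follows that $(v^j)$ is a Cauchy sequence in $C_{\rm loc}(\mathbb R;H^1_0)$. By (3.2) and interpolation, its first two time derivatives converge as well. The bound $|v^j|_Y\le M$ allows passage to the limit in the equation. ∎

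We come to the main result.

**Theorem 4.3.** *Assume Hypothesis 2.1 and one of Hypotheses 2.2 and 2.3. There are $\varepsilon_0>0$ and $C$ such that, for $0<\varepsilon\le\varepsilon_0$, the set $\mathcal A_\varepsilon$ is the global attractor of (1.1), in the following sense.*

1. *$\mathcal A_\varepsilon$ is nonempty and compact in $Z$. Each of its points is the initial value of exactly one dissipative solution. This solution extends to all $t\in\mathbb R$ within $\mathcal A_\varepsilon$.*
2. *For every $\varrho>0$,*
$$\sup_u\ \operatorname{dist}_Z\big((u(t),u_t(t)),\mathcal A_\varepsilon\big)\to0\qquad\text{as }t\to\infty,$$
*where the supremum is over all dissipative solutions on $(0,\infty)$ with $E(0+)\le\varrho$.*
3. *Every dissipative solution on $\mathbb R$ with bounded energy belongs to $\mathcal K_\varepsilon$. It has $\nu=\delta_{\nabla u}$ and $d_i=0$, and*
$$|u(t)|_X+|u_t(t)|_X+|u_{tt}(t)|_X\le C,\qquad t\in\mathbb R .$$
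*In case (Q) it belongs to $C^2(\mathbb R\times\Omega)$.*
4. *The fractal dimension of $\mathcal A_\varepsilon$ in $Z$ is at most $C$.*

*Moreover, $\sup_{z\in\mathcal A_\varepsilon}\operatorname{dist}_Z(z,\mathcal A_0)\to0$ as $\varepsilon\to0$. Here $\mathcal A_0$ consists of values of bounded entire solutions of the parabolic equation.*

*Proof.* Compactness of $\mathcal A_\varepsilon$ and the last assertion follow from Lemma 4.2. Invariance follows from the translation invariance of $\mathcal K_\varepsilon$. If a dissipative solution $u$ has the same initial value as some $v\in\mathcal K_\varepsilon$, then $\mathcal R(0+)=0$, and hence $\Phi(0+)=0$. Theorem 2.8 and Gronwall's lemma give $\Phi\equiv0$, which proves uniqueness.

*Attraction.* Let $u^j$ be dissipative solutions with $E(0+)\le\varrho$, and let $t_j\to\infty$. By Lemma 2.9, their energies are at most $2C_0$ after a time depending only on $\varrho$. Apply Theorem 4.1 from that time on, to obtain functions $v^j$ and forces $h_j$. Lemma 4.2 applies to the translates $v^j(t_j+\cdot)$. By (4.1), a subsequence of $(u^j,u^j_t)(t_j)$ therefore converges in $Z$ to a point of $\mathcal A_\varepsilon$. This proves (2). In view of Proposition 2.7, it also shows that $\mathcal A_\varepsilon\ne\emptyset$.

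*Regularity.* Let $u$ be as in (3). Lemma 2.9 gives $E\le C_0$. Theorem 4.1, applied from time $-j$, gives $v^j\in\mathcal B$ with $\mathcal R(t)\le Ce^{-\mu(t+j)}$. Hence $v^j\to u$ in $C_{\rm loc}(\mathbb R;H^1_0)$, and so $u\in\mathcal B$. The quantity $\mathcal R$ also controls $d_1$, $d_2$ and the integral of the variance of $\nu$. These therefore vanish, and so does $d_3$. Thus $u\in\mathcal K_\varepsilon$.

In case (Q), $u(t)$ is a Lipschitz solution of an elliptic equation whose right side is locally Lipschitz, uniformly in $t$. The estimates of De Giorgi and Schauder [9] bound $u(t)$ in $C^{2,\gamma}_{\rm loc}(\Omega)$. Together with $u\in C^2(\mathbb R;X)$, this gives $u\in C^2(\mathbb R\times\Omega)$.

*Dimension.* The constants below are independent of $\varepsilon$. Let $w$ be the difference of two elements of $\mathcal K_\varepsilon$. Then $\mathcal D\ge c(\|Jw\|^2+\|w_t\|^2)$, since $\lambda$ is fixed. As $\Phi$ is bounded, (2.9) gives, for each integer $i$,
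$$\Phi(i)+\mu\int_{-\infty}^ie^{\mu(s-i)}\mathcal D\,ds\le C\int_{-\infty}^ie^{\mu(s-i)}\|bw\|^2ds. \tag{4.3}$$

Cover $(-1,0)\times\operatorname{supp}b$ by finitely many disjoint cubes of side $\delta$ in $(-1,0)\times\mathbb R^N$, where $1/\delta$ is an integer. Let $\Pi$ be the orthogonal projection in $L^2((-1,0)\times\mathbb R^N)$ onto the span of their indicator functions. Put $\pi_j=\Pi w(j+\cdot)$. Poincaré's inequality on the cubes gives
$$\int_{j-1}^j\|bw\|^2ds\le C\delta^2\int_{j-1}^j\mathcal D\,ds+K^2|\pi_j|^2 .$$
Fix $\delta$ so small that the first term can be absorbed in (4.3). Then
$$\Phi(i)\le C\rho_i^2,\qquad\text{where }\rho_i^2=\sum_{j\le i}e^{\mu(j-i)}|\pi_j|^2 .$$
Each $\rho_i$ is a pseudometric on $\mathcal K_\varepsilon$, bounded by a constant. By (2.8), (2.9) and Gronwall's lemma on $[i,i+1]$,
$$|\pi_{i+1}|^2\le C\Phi(i)\le C\rho_i^2 .$$
By definition, $\rho_{i+1}^2=e^{-\mu}\rho_i^2+|\pi_{i+1}|^2$.

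The range of $\Pi$ has a fixed finite dimension. Hence a subset of $\mathcal K_\varepsilon$ of $\rho_i$-diameter at most $s$ can be split into a fixed number $m_0$ of pieces, on each of which
$$|\pi_{i+1}|^2\le(e^{-\mu/2}-e^{-\mu})s^2.$$
Each piece has $\rho_{i+1}$-diameter at most $e^{-\mu/4}s$.

Starting from $i=-j$, we thus cover $\mathcal K_\varepsilon$ by $m_0^j$ sets of $\rho_0$-diameter at most $Ce^{-\mu j/4}$. By (2.8), $|(w,w_t)(0)|_Z\le C\varepsilon^{-1/2}\rho_0$. Therefore the fractal dimension of $\mathcal A_\varepsilon$ is at most $4\mu^{-1}\log m_0$. ∎

## 5. Singularities on the attractor for larger $\varepsilon$

**Proposition 5.1.** *Let $\Omega=\mathbb R$ and $\varepsilon=\alpha=1$. There are smooth $W$ and $f$ satisfying Hypotheses 2.1 and 2.3, and a point $z_0\in Z$, such that:*

1. *every closed subset of $Z$ with the attraction property of Theorem 4.3(2) contains $z_0$;*
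2. *no solution of (1.1) with initial value $z_0$ is of class $C^2$ on $[0,\infty)\times\mathbb R$.*

*Proof.* Let $\sigma=W'$ be smooth, with $\sigma(p)=p$ for $p\le1$, $1\le\sigma'<4$ on $[1,2)$, and $\sigma'=4$ on $[2,\infty)$.

Choose a smooth $\phi>0$ with $\phi\le e^2$ and $|\phi'|\le e^2$. We require that $\phi=e^{-x}$ on $[0,60]$ and that $\phi$ is a multiple of $e^{-3|x|}$ near each of $\pm\infty$. Put
$$f(x,u)=\big(6-\phi''/\phi\big)u-\psi(u),$$
where $\psi$ is smooth, odd and nondecreasing, vanishes on $[-7,7]$, and equals $u^3$ for large $|u|$. The coefficient $6-\phi''/\phi$ equals $5$ on $[0,60]$ and $-3$ near infinity. Hence the hypotheses hold with $\kappa=1$.

For $t\le-1$, the function $u=-e^{2t}\phi$ satisfies $|u|\le1$ and $|u_x|\le1$, so it solves (1.1). Let $z_0=(u,u_t)(-1)$, and continue $u$ by Proposition 2.7. The initial energy inequality forces the defects to tend to zero as $t\downarrow-1$, so the continued function is a dissipative solution on $\mathbb R$. Its energy is bounded for $t\le-1$. Thus $z_0$ is reached after arbitrarily long times from data of bounded energy, which proves (1).

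For (2) we use a travelling wave. Put $s=2t-x$. The function $U(s)$ solves $u_{tt}+u_t-\sigma(u_x)_x=5u$ if
$$U'=-p,\qquad(4-\sigma'(p))\,p'=-5U-2p .$$
Take the solution with $U=-e^s$ and $p=e^s$ for $s\le0$. For $s\ge0$, as long as $p<2$, we have $U\le-1$ and therefore
$$(4-\sigma'(p))\,p'\ge1 .$$
So $p$ increases to $2$ at some $s_*\le3$. Moreover $|U|\le7$ for $s<s_*$, and $p'\to\infty$ as $s\uparrow s_*$.

The characteristic speeds of this wave are $\pm c$, where $c=\sqrt{\sigma'(p)}\in[1,2)$. Along a characteristic of speed $+c$, in the layer $0\le s<s_*$,
$$dt=\frac{ds}{2-c}\le\frac{(4-c^2)\,dp}{2-c}\le4\,dp .$$
Such a characteristic therefore spends at most time $4$ in the layer. For $s\le0$ its speed is $1$.

Consider a point $(12,x)$ with $24-s_*<x<24$. Its two backward characteristics reach the line $t=-1$ at points of $[x-17,x+26]\subset[0,60]$. The triangle between them lies in $\{s<s_*\}$ and in $\{0\le x\le60\}$. In this triangle $U(2t-x)$ solves (1.1), and on its base it has the Cauchy data $z_0$.

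Suppose that a $C^2$ solution with these data existed for all $t\ge-1$. Its difference with the wave would solve, in the triangle, a linear equation with principal part $\partial_t^2-c^2\partial_x^2$, bounded lower order coefficients and zero data. The difference would therefore vanish there. It follows that
$$u_{xx}(12,x)=-p'(24-x),\qquad24-s_*<x<24 .$$
This is unbounded as $x\downarrow24-s_*$, a contradiction. ∎
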